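\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\STop}{\mathrm{STop}}
\newcommand{\sign}{\operatorname{sign}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

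\title[Pontryagin classes and Seifert spheres]{Topological Pontryagin classes and\\ Seifert homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galatius and Randal-Williams that the topological Pontryagin classes are algebraically independent in the rationalised cohomology of $B\Top(d)$ for $d \geq 4$. For $d \geq 5$ we detect each non-zero polynomial in these classes, in ordinary rational cohomology, by a circle action on $\bR^d$.
\end{abstract}
\maketitle

\section{Statement}

The rational Pontryagin classes of a real vector bundle are constrained by its rank $d$. We have $p_i = 0$ for $2i > d$, and if $d = 2n$ then $p_n$ is the square of the Euler class $e$.

The same classes make sense for $\bR^d$-bundles whose structure group is the group $\Top(d)$ of all origin-preserving homeomorphisms. Indeed, the homotopy fibre $\Top/\OO$ of the stable map $B\OO \to B\Top$ has finite homotopy groups (\cite[Essay V, Theorem 5.5]{KS} and \cite{KM}), so that
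\[
H^*(B\Top;\bQ) = \bQ[p_1, p_2, \ldots].
\]
The class $e^2$ depends only on the underlying spherical fibration, so it is defined on $B\Top(2n)$. Its counterpart on $B\Top(2n+1)$ is the characteristic class $E$ of $S^{2n}$-fibrations which takes the value $e^2$ on fibrewise suspensions \cite[Section 1.2.2]{KRW}.

Weiss \cite{Weiss} discovered that the constraints above fail for such bundles, and Galatius and Randal-Williams \cite{GRW} went on to prove that no polynomial relation survives. The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
The homomorphisms
\begin{align*}
\bQ[e^2, p_1, p_2, \ldots] &\lra H^*(B\Top(2n);\bQ) & 2n &\geq 6\\
\bQ[E, p_1, p_2, \ldots] &\lra H^*(B\Top(2n+1);\bQ) & 2n+1 &\geq 5
\end{align*}
are injective. In fact, each non-zero homogeneous polynomial remains non-zero after pulling back along some continuous homomorphism from the circle to $\Top(d)$, where $d = 2n$ or $2n+1$ respectively.
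\end{theorem}

\begin{remark}
For $d \geq 6$ the injectivity is \cite[Theorem 1.1 and Corollary 1.2]{GRW}. For $d=5$ it is proved there only with the weaker target $H^*(-;\bZ) \otimes \bQ$. In a different direction, Krannich and Kupers \cite{KK} have shown that for $d \geq 6$ each $p_i$ is non-zero on some $\bR^d$-bundle over a sphere. That result does not give algebraic independence, and our method does not give that result.
\end{remark}

\subsection{Strategy}

Let the circle act without fixed points on a homology $3$-sphere $\Sigma$. It then acts on the open cone $C\Sigma$, and $C\Sigma \times \bR$ is homeomorphic to $\bR^5$ by the double suspension theorem. Dehn surgery along a free orbit produces a new example from an old one. The trace of the surgery consists of two $2$-handles with linear actions, so a fixed point formula says exactly how the characteristic classes change. Iterating gives a closed formula with arbitrarily many parameters, from which the theorem follows by elementary algebra.

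Apart from standard algebraic topology, the proof uses the classical facts about topological Pontryagin classes listed in Section~\ref{sec:recollections}, and the double suspension theorem. The latter is deep, but it says nothing about group actions or characteristic classes, and serves only to recognise $C\Sigma \times \bR$ as euclidean space.

The idea of acting on a cone, and of finding the classes at its vertex by comparing equivariant localisation with a signature theorem, is taken from \cite{GRW}. There the groups are cyclic of prime order. Using the circle keeps the argument in characteristic zero, and we therefore need none of the following ingredients of that proof:
\begin{enumerate}[(i)]
\item the calculation of the Wall groups of cyclic groups, and Wall realisation;
\item integral refinements of the $L$-classes and of the family signature theorem;
\item Kupers' finiteness theorem \cite{Kupers}, which rests on embedding calculus and the theory of moduli spaces of manifolds.
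\end{enumerate}
The homology spheres we use go back to Seifert \cite{Seifert}, and are a familiar source of circle actions on $S^5$, see \cite{FS}. The power series we attach to them is, up to sign and a change of variable, the Atiyah--Singer invariant of a fixed point free circle action \cite[Section 7]{AS}. We will not need this interpretation.

\subsection{Dimension four, and diffeomorphisms of spheres}

The remaining independence results of \cite{GRW} concern rationalised integral cohomology. As $B\Top$ has finite type, the $p_i$ lie in $H^*(B\Top;\bZ) \otimes \bQ$, and for $d \geq 5$ their independence in $H^*(B\Top(d);\bZ) \otimes \bQ$ is immediate from Theorem~\ref{thm:main}. We obtain the other cases by restricting our actions to finite subgroups. Write $\Diff^\delta(S^{2n-1})$ for the diffeomorphism group with the discrete topology, which maps to $\Top(2n)$ by coning.

\begin{theorem}\label{thm:rationalised}
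The homomorphisms
\begin{align*}
\bQ[e^2, p_1, p_2, \ldots] &\lra H^*(B\Top(4);\bZ) \otimes \bQ\\
\bQ[e^2, p_1, p_2, \ldots] &\lra H^*(B\Diff^\delta(S^{2n-1});\bZ) \otimes \bQ & 2n-1 \geq 5
\end{align*}
are injective.
\end{theorem}

The second statement implies the same for the usual topology on the diffeomorphism group, so we recover \cite[Theorems 1.5 and 1.7]{GRW}. The version for $H^*(B\Diff(S^{2n-1});\bQ)$ with $2n-1 \geq 9$ then follows from \cite{Kupers}, just as in \cite[Theorem 1.4]{GRW}. Like that paper, we do not settle the case of $H^*(B\Top(4);\bQ)$.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:actions}--\ref{sec:construction}, and Theorem~\ref{thm:rationalised} in Section~\ref{sec:cyclic}.

\section{Linear and non-linear circle actions}\label{sec:actions}

Let $\bT$ be the circle group. Write $\bC_a$ for its representation of weight $a \in \bZ$, and $S_a \subset D_a \subset \bC_a$ for the unit circle and disc. We have $H^*(B\bT;\bZ) = \bZ[t]$ with $c_1(\bC_a) = at$. Characteristic classes of a $\bT$-space always mean those of the associated bundle over $B\bT$.

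\subsection{Recollections on $L$-classes}\label{sec:recollections}

Let $\cL = 1 + \cL_1 + \cL_2 + \cdots$ be the total Hirzebruch class in the rational cohomology of $B\Top$. For a topological manifold $N$ with tangent microbundle $TN$, put $\cL(N) = \cL(TN)$. We use three facts.
\begin{enumerate}[(L1)]
\item The class $\cL$ is stable and multiplicative, and $\cL(\bC_a) = at\coth(at)$. The classes $\cL_1, \ldots, \cL_r$ are polynomial generators of $\bQ[p_1, \ldots, p_r]$ \cite[\S 1.5]{Hirzebruch}.
\item If a submanifold $A \subset N$ has a normal microbundle $\nu$, then $TN|_A \cong TA \oplus \nu$ \cite[Theorem 5.9]{Milnor}.
\item A closed oriented topological manifold $N$ has signature $\sign(N) = \int_N \cL(N)$ \cite{Kahn}.
\end{enumerate}

\subsection{Cones on Seifert spheres}

\begin{definition}
A \emph{Seifert sphere} is a closed oriented smooth $3$-manifold $\Sigma$ with the integral homology of $S^3$, together with a smooth $\bT$-action without fixed points.
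\end{definition}

Let $C\Sigma$ be the open cone on $\Sigma$, with vertex $0$. The pair $(C\Sigma, C\Sigma \setminus 0)$ has the homology of $(\bR^4, \bR^4 \setminus 0)$, so it has a Thom class $u \in H^4_\bT(C\Sigma, C\Sigma \setminus 0;\bZ)$. Restricting $u$ to the vertex gives an Euler class $e(\Sigma) \in \bZ \cdot t^2$. This is non-zero by the Gysin sequence: all stabilisers on $\Sigma$ are finite, so $H^*_\bT(\Sigma;\bQ) = H^*(\Sigma/\bT;\bQ)$ is finite-dimensional.

The double suspension theorem of Cannon and Edwards \cite{Cannon, Edwards} says that the join $\Sigma * S^1$ is homeomorphic to $S^5$. Deleting a point of $S^1$ gives
\begin{equation}\label{eq:double}
C\Sigma \times \bR \cong \bR^5.
\end{equation}
Letting $\bT$ act trivially on the factor $\bR$, we obtain a continuous homomorphism $\bT \to \Top(5)$. Write $\cL(\Sigma) \in \bQ[[t^2]]$ for its Hirzebruch class, and set
\[
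F_\Sigma = \cL(\Sigma)/e(\Sigma).
\]
Reversing the orientation of $\Sigma$ changes the signs of $e(\Sigma)$ and $F_\Sigma$. For $a, b \neq 0$ the linear sphere $S(a,b) = \partial(D_a \times D_b)$ has
\begin{equation}\label{eq:linear}
e(S(a,b)) = ab\,t^2, \qquad F_{S(a,b)} = \coth(at)\coth(bt).
\end{equation}

Non-linear examples have many more parameters. For $\ba = (a_1, \ldots, a_k) \in (\bQ^\times)^k$ put $b_0 = 1$ and $b_j = a_1 \cdots a_j$, and define
\begin{equation}\label{eq:F}
F_\ba = \coth^2(t) + \sum_{j=1}^k \coth(b_{j-1}t)\big(\coth(a_j t) - \coth(t)\big).
\end{equation}
Call $\ba$ \emph{admissible} if each $a_j$ is a positive integer with $a_j \equiv 1 \bmod b_{j-1}$.

\begin{proposition}\label{prop:existence}
For each admissible $\ba = (a_1, \ldots, a_k)$ there is a Seifert sphere $\Sigma$ with $e(\Sigma) = b_k t^2$ and $F_\Sigma = F_\ba$.
\end{proposition}

\begin{remark}
The sequence $(2,3,7)$ gives $e = 42\,t^2$, $p_1 = -83\,t^2$ and $p_2 = 2916\,t^4$. As $e^2 = 1764\,t^4$, the relation $p_2 = e^2$ already fails in this example.
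\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:existence}}

For a Seifert sphere $\Sigma$ define numbers $b$ and $\ell_i$ by $e(\Sigma) = bt^2$ and $\cL(\Sigma) = 1 + \sum_{i \geq 1} \ell_i t^{2i}$.

\begin{lemma}\label{lem:dense}
If a rational polynomial $\Xi$ satisfies $\Xi(b, \ell_1, \ldots, \ell_r) = 0$ for every Seifert sphere, then $\Xi = 0$.
\end{lemma}

\begin{proof}
For $\ba \in (\bQ^\times)^k$ let $\ell_i(\ba)$ be the coefficient of $t^{2i}$ in $b_k t^2 F_\ba$. The expression
\begin{equation}\label{eq:Laurent}
\Xi(b_k, \ell_1(\ba), \ldots, \ell_r(\ba))
\end{equation}
is a Laurent polynomial in $a_1, \ldots, a_k$, and by Proposition~\ref{prop:existence} it vanishes on admissible sequences. An admissible sequence can be extended by one term in infinitely many ways, so by induction on $k$ any Laurent polynomial vanishing on admissible sequences is zero. Hence \eqref{eq:Laurent} vanishes for all $k$ and \emph{all} $\ba \in (\bQ^\times)^k$.

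Now take $\ba = (x_1, x_1^{-1}, \ldots, x_m, x_m^{-1}, y)$. The partial product returns to $1$ after each pair, so \eqref{eq:F} gives $b_k = y$ and
\begin{equation}\label{eq:sum}
t^2 F_\ba = t^2\coth(t)\coth(yt) + g_{x_1} + \cdots + g_{x_m},
\end{equation}
where
\[
g_x = t^2\big(\coth(xt)\coth(t/x) - \coth^2(t)\big).
\]
The series $g_x$ is even and has no constant term. Regard it as a vector in $\bQ^r$ by taking its coefficients of $t^2, \ldots, t^{2r}$. In the expansion $t\coth(t) = \sum_i \beta_i t^{2i}$ each $\beta_i = 2^{2i}B_{2i}/(2i)!$ is non-zero, and the $i$th coordinate of $g_x$ is a Laurent polynomial in $x$ with top term $\beta_i x^{2i}$. These coordinates are thus linearly independent functions of $x$, so we can choose a basis of $\bQ^r$ from among the $g_x$.

Every combination of this basis with non-negative integer coefficients occurs as the sum $g_{x_1} + \cdots + g_{x_m}$ in \eqref{eq:sum}, and a polynomial on $\bQ^r$ vanishing on all such combinations is zero. For fixed $y \neq 0$, the vector $(\ell_1(\ba), \ldots, \ell_r(\ba))$ is obtained from this sum by an invertible affine map. Therefore $\Xi(y,-) = 0$ for all $y \neq 0$, and so $\Xi = 0$.
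\end{proof}

For $n \geq 2$ consider the $\bT$-space
\[
V_\Sigma = C\Sigma \times (\bC_1)^{n-2}.
\]
By \eqref{eq:double} we have $V_\Sigma \times \bR \cong \bR^{2n+1}$, and also $V_\Sigma \cong \bR^{2n}$ if $n \geq 3$. Defining the stable classes of $V_\Sigma$ to be those of $V_\Sigma \times \bR$, we have
\[
e(V_\Sigma) = bt^n, \qquad \cL(V_\Sigma) = \cL(\Sigma) \cdot (t\coth t)^{n-2}.
\]

\begin{corollary}\label{cor:detect}
Let $n \geq 2$, and give $e$ degree $2n$. Every non-zero homogeneous $\Xi \in \bQ[e, p_1, p_2, \ldots]$ takes a non-zero value on $V_\Sigma$ for some Seifert sphere $\Sigma$.
\end{corollary}

\begin{proof}
Write $\Xi$ as a polynomial in $e, \cL_1, \ldots, \cL_r$, and let $2s$ be its degree. Its value on $V_\Sigma$ is $\Xi(b, \ell_1', \ldots, \ell_r')\,t^s$, where $\cL(V_\Sigma) = 1 + \sum \ell_i' t^{2i}$. Multiplication by the fixed unit $(t\coth t)^{n-2}$ is an invertible affine substitution $(\ell_1, \ldots, \ell_r) \mapsto (\ell_1', \ldots, \ell_r')$, so Lemma~\ref{lem:dense} applies.
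\end{proof}

The actions on $V_\Sigma$ now prove Theorem~\ref{thm:main} for $d = 2n \geq 6$. The actions on $V_\Sigma \times \bR$ prove it for $d = 2n+1 \geq 5$, because $E(V_\Sigma \times \bR) = e(V_\Sigma)^2$. (For $n = 2$ the fibre $\Sigma$ being suspended is only a homology sphere. The fibrewise plus construction replaces it by $S^3$, changing neither the Euler class nor the fibre homotopy type of the suspension.) \qed

\section{A fixed point formula}\label{sec:formula}

In this section cohomology has rational coefficients. Let $W$ be a compact connected oriented smooth $4$-manifold with a smooth $\bT$-action having finitely many fixed points, and suppose that its boundary components are Seifert spheres. Form $M$ by attaching a cone to each boundary component. Then $M$ is a closed oriented homology manifold, and $M \times \bR$ is a topological manifold by \eqref{eq:double}. Each fixed point $x \in M$ has an invariant neighbourhood of the form $C\Sigma_x$ for a Seifert sphere $\Sigma_x$, its \emph{link}, which we orient as the boundary of a neighbourhood of $x$.

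\begin{proposition}\label{prop:formula}
Suppose that $M$ has the Betti numbers of $S^2 \times S^2$, and that $H^2(M)$ contains a non-zero class with square zero. Then
\[
\sum_{x \in M^\bT} \frac{1}{e(\Sigma_x)} = 0 \qquad\text{and}\qquad \sum_{x \in M^\bT} F_{\Sigma_x} = 0.
\]
\end{proposition}

\begin{proof}
Write $\pi_! \colon H^*_\bT(M) \to H^{*-4}(B\bT)$ for fibre integration. We first recall why the usual localisation formula
\begin{equation}\label{eq:localisation}
\pi_!(\alpha) = \sum_{x} \alpha|_x / e(\Sigma_x)
\end{equation}
holds. Stabilisers on $M \setminus M^\bT$ are finite, so its equivariant cohomology is the cohomology of its $3$-dimensional orbit space. For any $\alpha$ the class $t^2\alpha$ therefore comes from $H^*_\bT(M, M \setminus M^\bT)$, which is a free $\bQ[t]$-module on the Thom classes $u_x$. Writing $t^2\alpha = \sum_x f_x u_x$, we get $t^2\pi_!(\alpha) = \sum_x f_x$ and $t^2\alpha|_x = f_x\, e(\Sigma_x)$, which gives \eqref{eq:localisation}. The case $\alpha = 1$ is the first claim.

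For the second claim consider the bundles $\pi \colon M_k = S^{2k+1} \times_\bT M \to \CP^k$. As $M_k \times \bR$ is a manifold, we may define
\[
\alpha_k = \cL(M_k \times \bR) / \pi^*\cL(\CP^k) \in H^*(M_k).
\]
The normal bundle of $M_k \times \bR$ in $M_{k+1} \times \bR$ is pulled back from that of $\CP^k$ in $\CP^{k+1}$. By (L2) the $\alpha_k$ are therefore compatible, and define a class $\alpha \in \prod_i H^{4i}_\bT(M)$. The section of $M_k \times \bR$ given by a fixed point $x$ has normal bundle $S^{2k+1} \times_\bT (C\Sigma_x \times \bR)$, so (L2) also gives $\alpha|_x = \cL(\Sigma_x)$. By \eqref{eq:localisation} we must thus show that $\pi_!(\alpha) = \sum_{i \geq 0} c_i t^{2i}$ vanishes.

Applying (L3) to the closed manifold $M_{2j} \times \CP^2$ gives
\begin{equation}\label{eq:signature}
\sign(M_{2j}) = \int_{M_{2j}} \cL(M_{2j} \times \bR) = \int_{\CP^{2j}} \cL(\CP^{2j}) \cdot \pi_!(\alpha)
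\end{equation}
for all $j \geq 0$. The right-hand side is $c_j$ plus a linear combination of $c_0, \ldots, c_{j-1}$, so it suffices to show that each $M_{2j}$ has signature zero.

For $j = 0$ this is clear from the hypothesis. For $j \geq 1$ we argue as in \cite{CHS}. The Serre spectral sequence of $\pi$ collapses for degree reasons, so the middle cohomology $H^{2j+2}(M_{2j})$ has dimension $4$, and the given class of square zero extends to some $v \in H^2(M_{2j})$. The classes $t^{j+1}$ and $t^j v$ are linearly independent. They span an isotropic subspace, because $t^{2j+1} = 0$ and $\int_{M_{2j}} t^{2j}v^2 = \int_M v^2 = 0$. Hence $\sign(M_{2j}) = 0$.
\end{proof}

\section{Construction of Seifert spheres}\label{sec:construction}

We now prove Proposition~\ref{prop:existence}. The solid tori $S_a \times D_b$ and $D_a \times S_b$ are always oriented as subsets of $\partial(D_a \times D_b)$. Say that a Seifert sphere $\Sigma$ has \emph{type} $b \geq 1$ if
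\begin{enumerate}[(i)]
\item $e(\Sigma) = bt^2$, and
\item there is an orientation-preserving equivariant embedding $S_1 \times D_b \subset \Sigma$ for which $S_1 \times \{1\}$ has linking number zero with the core $S_1 \times \{0\}$.
\end{enumerate}
The linear sphere $S(1,1)$ has type $1$ and $F_{S(1,1)} = \coth^2(t)$. The proposition therefore follows by induction from the next lemma.

\begin{lemma}
Let $\Sigma$ have type $b$, and let $a = 1 + mb$ with $m \geq 0$ an integer. Then there is a Seifert sphere $\Sigma'$ of type $ab$ with
\[
F_{\Sigma'} = F_\Sigma + \coth(bt)\big(\coth(at) - \coth(t)\big).
\]
\end{lemma}

\begin{proof}
The orientation-preserving diffeomorphism
\[
\phi \colon D_a \times S_b \lra D_1 \times S_b, \qquad \phi(z,w) = (zw^{-m}, w)
\]
is equivariant, since $a - mb = 1$. Attach the handle $D_1 \times D_b$ to $\Sigma \times [0,1]$ along $S_1 \times D_b \subset \Sigma \times \{1\}$. The new boundary contains $D_1 \times S_b$, and to this we attach a second handle $D_a \times D_b$ using $\phi$. After smoothing corners we have a $\bT$-cobordism $W$ from $\Sigma$ to
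\[
\Sigma' = Y \cup_\phi (S_a \times D_b),
\]
where $Y$ is the closure of $\Sigma \setminus (S_1 \times D_b)$.

The group $H_1(Y;\bZ) \cong \bZ$ is generated by the meridian $\mu = \{1\} \times S_b$, and the longitude $\lambda = S_1 \times \{1\}$ is zero in it by (ii). The map $\phi$ sends the meridian of $S_a \times D_b$ to $\mu - m\lambda$, and its longitude to $\lambda$. It follows that $\Sigma'$ is a homology sphere, and so a Seifert sphere. It also follows that $S_a \times \{1\}$ has linking number zero with $S_a \times \{0\}$ in $\Sigma'$.

Let $M$ be obtained from $W$ by coning off both boundary components. Before the cone on $\Sigma'$ is added, it is a contractible space with two $2$-handles attached, so $M$ has the Betti numbers of $S^2 \times S^2$. The core of the first handle, capped off by a Seifert surface in $\Sigma$, is a non-zero class in $H_2(M;\bQ)$, and by (ii) it has self-intersection zero. Thus Proposition~\ref{prop:formula} applies.

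There are four fixed points, namely the two vertices and the centres of the two handles. Both attaching maps preserve the orientations of the solid tori, so $W$ induces the opposite of the complex orientation on the first handle and the complex orientation on the second. The four links are therefore
\[
\Sigma, \qquad -S(1,b), \qquad S(a,b), \qquad -\Sigma'.
\]
By \eqref{eq:linear}, Proposition~\ref{prop:formula} says that
\begin{align*}
\frac{1}{e(\Sigma')} &= \frac{1}{bt^2} - \frac{1}{bt^2} + \frac{1}{ab\,t^2},\\
F_{\Sigma'} &= F_\Sigma - \coth(t)\coth(bt) + \coth(at)\coth(bt).
\end{align*}
This is the required formula, together with condition (i) for $\Sigma'$.

It remains to check (ii). As $a$ and $b$ are coprime, the orbit $K$ through $(1,\frac12) \in S_a \times D_b \subset \Sigma'$ is free. It winds $a$ times along the longitude and $b$ times along the meridian, so it has linking number $b$ with the core. An orbit through $(1,\rho)$ with $0 < \rho < \frac12$ is homologous, in the complement of $K$, to $a$ times the core. Hence $K$ has linking number $ab$ with its neighbouring orbits. By the slice theorem $K$ has an oriented equivariant tubular neighbourhood $S_1 \times D_0$, in which $S_1 \times \{1\}$ is such an orbit. Precomposing with the equivariant diffeomorphism
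\[
S_1 \times D_{ab} \lra S_1 \times D_0, \qquad (z,w) \longmapsto (z, z^{-ab}w)
\]
lowers the linking number of $S_1 \times \{1\}$ with $K$ from $ab$ to zero.
\end{proof}

This completes the proof of Proposition~\ref{prop:existence}, and so of Theorem~\ref{thm:main}.

\section{Restriction to cyclic groups}\label{sec:cyclic}

It remains to prove Theorem~\ref{thm:rationalised}. As in \cite{GRW}, we show that a class has infinite order by detecting it at infinitely many primes.

Fix $n \geq 2$. Let $G$ be the orientation-preserving subgroup of $\Top(4)$ if $n = 2$, and of $\Diff^\delta(S^{2n-1})$ if $n \geq 3$. Choose classes $q_i \in H^{4i}(B\Top;\bZ)$ which are rationally non-zero multiples of the $p_i$. For a prime $p$ let $C_p \subset \bT$ be the subgroup of order $p$.

\begin{proposition}\label{prop:cyclic}
Let $\Sigma$ be a Seifert sphere and $s \geq 1$. For all large primes $p$ there is a map from the lens space $B = S^{2s+1}/C_p$ to $BG$ which pulls back the integral classes $e$ and $q_i$ to the restrictions of $e(V_\Sigma)$ and $q_i(V_\Sigma)$ along $B \to B\bT$.
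\end{proposition}

\subsection{Proof of Theorem~\ref{thm:rationalised}, assuming Proposition~\ref{prop:cyclic}}

It suffices to show that each non-zero homogeneous $\Xi \in \bZ[e, q_1, q_2, \ldots]$ of degree $2s > 0$ has infinite order in $H^{2s}(BG;\bZ)$. By Corollary~\ref{cor:detect} its value on some $V_\Sigma$ is $ct^s$ with $c$ a non-zero integer. The group $H^{2s}(B;\bZ) \cong \bZ/p$ is generated by $t^s$, so for all large $p$ the class $\Xi$ pulls back to an element of order $p$. A class of finite order cannot do this. \qed

\medskip

Only finitely many stabilisers occur in $\Sigma$, so in proving Proposition~\ref{prop:cyclic} we may assume that $C_p$ acts freely on $\Sigma$.

\subsection{The case $n \geq 3$}

The space $V_\Sigma$ is the open cone on the join $S = \Sigma * S^{2n-5}$, which is homeomorphic to $S^{2n-1}$ and on which $C_p$ acts freely. It is enough to make this action smooth in a smooth structure diffeomorphic to the standard one. That gives a homomorphism $C_p \to G$ whose cone is conjugate to the action on $V_\Sigma$.

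On a closed topological manifold of dimension at least $5$, isotopy classes of smooth structures correspond to homotopy classes of lifts of the stable tangent bundle along the principal fibration $B\OO \to B\Top$ \cite[Essay IV, Theorem 10.1]{KS}. Put $N = S/C_p$, and regard the covering $S \to N$ as an inclusion by using its mapping cylinder. The obstructions to extending the standard lift from $S$ to $N$ lie in the groups
\[
H^{i+1}(N, S; \pi_i(\Top/\OO)).
\]
These vanish for $i \geq 2n$ for dimension reasons. They vanish for $i < 2n$ once $p$ is prime to the order of the finite group $\pi_i(\Top/\OO)$, since by the transfer $S \to N$ is then a cohomology isomorphism with these coefficients. So for large $p$ there is a smooth structure on $N$ whose pullback to $S$ is isotopic to the standard one. \qed

\subsection{The case $n = 2$}

As in \cite{GRW}, we use a result of Freedman and Quinn \cite[Proposition 11.1C]{FQ}: a free $C_p$-action on a homology $3$-sphere $\Sigma$ extends to a compact contractible topological $4$-manifold $\Delta$ with boundary $\Sigma$, with a single fixed point $x$. Let $U = \Delta \cup_\Sigma (\Sigma \times [0,\infty))$. Collapsing $\Delta$ gives an equivariant map $\kappa \colon U \to C\Sigma$.

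For a $C_p$-space $Z$ write $Z_B = S^{2s+1} \times_{C_p} Z$. The section given by $x$ makes $U_B \to B$ into an oriented $4$-dimensional microbundle $\xi$, which by \cite{Kister} is classified by a map $B \to BG$. The equivariant maps of pairs
\[
(U, U \setminus x) \longleftarrow (U, U \setminus \Delta) \overset{\kappa}{\lra} (C\Sigma, C\Sigma \setminus 0)
\]
are homology isomorphisms. They therefore identify Thom classes, and $e(\xi)$ is the restriction of $e(\Sigma)$.

The spaces $U_B$ and $(C\Sigma)_B$ are manifolds without boundary of dimension $2s+5$, the latter by \eqref{eq:double}. The map $\kappa_B$ between them is proper, and each of its point preimages is a point or a copy of $\Delta$, so it is cell-like. A proper cell-like map between manifolds without boundary of the same dimension at least $5$ is homotopic to a homeomorphism, by Siebenmann's theorem \cite{Siebenmann}. Hence $\kappa_B$ preserves tangent microbundles. Restricting to the sections and using (L2) gives
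\[
TB \oplus \xi \oplus \bR \cong TB \oplus (C\Sigma \times \bR)_B.
\]
Thus $\xi$ and $(C\Sigma \times \bR)_B$ are stably isomorphic, and have the same classes $q_i$. \qed

\end{document}
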